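\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\A{{\mathcal A}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\g{{\mathfrak{g}}}
\newcommand\kk{{\mathbf{k}}}
\newcommand\lra{\longrightarrow}
\newcommand\oM{\overline{M}}
\newcommand\sx{{\mathsf x}}
\newcommand\sy{{\mathsf y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}

\title[Categorification of the Chebyshev polynomials of a root system]{Diagrammatic categorification of the Chebyshev polynomials of a root system}
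\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov and Sazdanovi\'c lifted the Chebyshev polynomials of the second kind to standard modules over a degenerate Temperley--Lieb algebra. We extend their theorem from $sl(2)$ to every semisimple Lie algebra and lift the product formula as well. In higher rank a monomial has several indecomposable lifts. We show that, in the presence of the product formula, this is unavoidable unless the Lie algebra is a sum of copies of $sl(2)$.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonal polynomials can be categorified in two quite different ways. They may be the classes of the simple objects of a semisimple monoidal category. Alternatively, the \emph{monomials} may be the classes of indecomposable projective modules, with the inner product counting homomorphisms, and the polynomials then come from complexes. Khovanov and Sazdanovi\'c developed the second approach in \cite{KS1,KS}. Their algebra $A^c$ is spanned by crossingless matchings, with circles and zigzags set to zero, and its indecomposable projectives $P_n$ lift $x^n$. The main theorem of \cite{KS} says that the standard $A^c$-modules have finite projective resolutions and lift the Chebyshev polynomials of the second kind.

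These polynomials are the irreducible characters of $sl(2)$. For a semisimple Lie algebra $\g$ of rank $r$, the irreducible characters are polynomials $U_\lambda\in\Z[x_1,\dots,x_r]$ in the fundamental ones. They are known as the Chebyshev polynomials of the second kind of the root system \cite{Be,NPT}.

We extend the theorem of \cite{KS} to every $\g$, over any field. We construct a graded monoidal diagram algebra with indecomposable projectives $P_w$ labelled by words, such that $P_v\otimes P_w=P_{vw}$. Each $P_w$ lifts a monomial, and dimensions of hom spaces give the inner product of characters. Standard modules have finite projective resolutions and lift the polynomials $U_\lambda$ (Theorem~\ref{thm-main}). The derived tensor product of two standard modules is a module with a standard filtration, which lifts the Littlewood--Richardson rule (Theorem~\ref{thm-product}). BGG reciprocity holds too. A second version of the algebra is Koszul, has only $r$ generating objects, and lifts the recurrence relations for $U_\lambda$ (Theorem~\ref{thm-thin}). For $\g=sl(2)$ both versions are $A^c$.

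One feature is new in higher rank. Several non-isomorphic projectives lift the same monomial, so $\Z[x_1,\dots,x_r]$ is a quotient of $K_0$. It is the image of $K_0$ in the Grothendieck group of locally finite-dimensional modules, and also the quotient of $K_0$ by the radical of the bilinear form. One would like to have $K_0\cong\Z[x_1,\dots,x_r]$ instead. Theorem~\ref{thm-obstruction} shows that this is compatible with the product formula only when $\g$ is a sum of copies of $sl(2)$. The same holds if the product formula is weakened to a condition saying that stacking diagrams loses no information. We do not settle what happens when that condition is dropped as well, nor whether $r$ generating objects suffice for the full product formula.

The closest diagram categories in higher rank that we know of are the categories of crystals studied by Alqady, He and Tubbenhauer \cite{AHT}, following the $sl(2)$ case in \cite{AS}. They are semisimple, so monomials decompose there. Our use of partial maps of crystals is inspired by \cite{AS}. In type $A$, resolutions of representations by tensor products of fundamental ones go back to Akin and Buchsbaum \cite{AB}. Studying standard modules and their products by induction from a triangular subcategory is an idea of Sam and Snowden \cite{SS}; see also \cite{BS,FG}. Our second algebra is modelled on the light ladders of Elias \cite{El}.

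\section{Background and motivation}

\subsection{Chebyshev polynomials of a root system}

Let $\g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\omega_i$, $1\le i\le r$. Write weights as $\lambda=\sum\lambda_i\omega_i$, and let $\Lambda^+$ be the set of dominant weights with the dominance order. The linear function $\hgt$ with $\hgt\alpha_i=1$ is positive on $\Lambda^+\setminus\{0\}$.

The representation ring of $\g$ is $\Z[x]=\Z[x_1,\dots,x_r]$, where $x_i$ is the class of $V_{\omega_i}$. The polynomial $U_\lambda$ is the class of the irreducible module $V_\lambda$. The $U_\lambda$ form an orthonormal basis for the usual inner product of characters. With $x^\lambda=\prod x_i^{\lambda_i}$ we have
\begin{equation}\label{eq-m}
x^\lambda=\sum_{\nu\le\lambda}m_{\lambda,\nu}U_\nu,\qquad m_{\lambda,\lambda}=1,\qquad (x^\lambda,x^\mu)=\sum_\nu m_{\lambda,\nu}m_{\mu,\nu}.
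\end{equation}
The weight $\lambda-\alpha_i$ is dominant exactly when $\lambda_i\ge2$. It then has multiplicity $\lambda_i$ in $x^\lambda$ and multiplicity one in $U_\lambda$, so
\begin{equation}\label{eq-depth}
m_{\lambda,\lambda-\alpha_i}=\lambda_i-1.
\end{equation}
For $sl(2)$ these are the polynomials and the inner product of \cite{KS}.

\subsection{Monoidal categories and Grothendieck groups}\label{sec-cat}

Fix a field $\kk$. Let $\A$ be a small strict monoidal $\kk$-linear category. We write $vw$ for the tensor product of objects and compose morphisms from right to left. Modules over the idempotented algebra $A=\bigoplus_{v,w}\Hom(v,w)$ are contravariant linear functors $N$ from $\A$ to vector spaces. They are locally finite-dimensional (lfd) if every $N(v)$ is finite-dimensional. The projective modules $P_w=\Hom(-,w)$ are multiplied by $P_v\otimes P_w=P_{vw}$, and this product extends to complexes. Let $K_0(A)$ be the Grothendieck ring of finitely generated projective modules, and $G_0(A\text{-lfd})$ the Grothendieck group of the abelian category of lfd modules.

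Suppose given a surjective \emph{weight} map $w\mapsto|w|$ from objects to $\Lambda^+$ with $|vw|=|v|+|w|$. Let $I_w\subset P_w$ be the sum of the images of all maps $P_v\to P_w$ with $|v|<|w|$. The \emph{standard module} is $M_w=P_w/I_w$. A \emph{standard filtration} is a finite filtration with standard subquotients. Consider two conditions.
\begin{itemize}
\item[(C1)] Each $P_w$ is indecomposable, and $\dim\Hom(P_v,P_w)=(x^{|v|},x^{|w|})$.
\item[(C2)] Each $I_w$ has a standard filtration by modules $M_v$ with $|v|<|w|$.
\end{itemize}
Under (C1) the Krull--Schmidt property holds for finitely generated projectives. Since the inner product is nondegenerate, $P_v\cong P_w$ implies $|v|=|w|$. So there is a surjective ring homomorphism
\[
\chi:K_0(A)\lra\Z[x],\qquad [P_w]\longmapsto x^{|w|},
\]
whose kernel is the radical of the form $\dim\Hom$. Under (C2), induction on $|w|$ shows that $M_w$ has a finite resolution $F_w$ by finitely generated projectives, hence a class $[M_w]\in K_0(A)$.

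\begin{defn}
We call $\A$ a \emph{Chebyshev category} for $\g$ if it satisfies (C1), (C2), and $\chi[M_w]=U_{|w|}$ for all $w$. It is \emph{multiplicative} if, in addition, each $F_v\otimes F_w$ has homology only in degree zero, and this homology, denoted $M_v\otimes M_w$, has a standard filtration.
\end{defn}

In this language, \cite{KS} shows that $A^c$ gives a Chebyshev category for $sl(2)$.

\subsection{Crystals}

By a crystal we mean a finite disjoint union of Kashiwara's crystals $B(\lambda)$, $\lambda\in\Lambda^+$. An element is \emph{highest} if all raising operators $\tilde e_i$ kill it. Each $B(\lambda)$ is connected, has a unique highest element, and has no nontrivial automorphisms. The string lengths satisfy $\wt(b)_i=\varphi_i(b)-\varepsilon_i(b)$. We use the following facts from \cite{Ka}.
\begin{itemize}
\item[(K1)] The Cartesian product of crystals has an associative crystal structure $\otimes$, and $B(\nu)$ occurs in $B(\lambda)\otimes B(\mu)$ as often as $V_\nu$ occurs in $V_\lambda\otimes V_\mu$.
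\item[(K2)] The element $b\otimes c$ is highest if and only if $b$ is highest and $\varepsilon_i(c)\le\wt(b)_i$ for all $i$.
\item[(K3)] If $c$ is highest, then $\tilde e_i(b\otimes c)=\tilde e_ib\otimes c$ for all $b$ and $i$.
\end{itemize}

\section{Diagrammatic categorification of the polynomials $U_\lambda$}

An \emph{alphabet} is a set of letters $[\nu]$, indexed by some nonzero dominant weights $\nu$ that include the fundamental ones. For a word $w=[\nu^1]\cdots[\nu^l]$ put
\[
|w|=\nu^1+\dots+\nu^l,\qquad C_w=C_{[\nu^1]}\otimes\dots\otimes C_{[\nu^l]},\qquad\text{where}\quad C_{[\nu]}=\bigotimes_{i=1}^rB(\omega_i)^{\otimes\nu_i}.
\]
For the empty word, $C_\varnothing$ is a point. We write elements of $C_w$ as sequences $b_1\cdots b_l$, with one entry for each letter. There is a unique element $h_w$ of weight $|w|$, and all others have smaller weight. Its component is $C^\circ_w\cong B(|w|)$.

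A \emph{path of type $w$} is a highest element of $C_w$. By (K1), exactly $m_{|w|,\nu}$ paths of type $w$ have weight $\nu$. By (K2), prefixes and concatenations of paths are paths. A nonempty path is \emph{prime} if no proper nonempty suffix of it is a path. Every path is a concatenation of primes in a unique way: one must cut it at exactly those places where the remaining suffix is a path. The primes $h_{[\nu]}$ are called \emph{trivial}.

\begin{defn}
A \emph{path system} assigns to each path $b$ of type $w$ a word $s(b)$ of weight $\wt b$, called its \emph{source}, and an injective weight-preserving partial map $\iota_b:C_{s(b)}\to C_w$ with $\iota_b(h_{s(b)})=b$, subject to two conditions.
\begin{itemize}
\item[(S1)] We have $s(h_w)=w$ and $\iota_{h_w}=1$. For paths $b,c$ we have $s(bc)=s(b)s(c)$ and $\iota_{bc}=\iota_b\otimes\iota_c$. Thus each trivial prime factor of $b$ joins a position of $s(b)$ to a position of $w$; we call it a \emph{through strand} of $b$.
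\item[(S2)] If $c$ has type $s(b)$, then $\iota_b\iota_c$ is either empty or equal to $\iota_a$ for a path $a$ with $s(a)=s(c)$. In the second case the through strands of $a$ are exactly those obtained by joining a through strand of $c$ to one of $b$.
\end{itemize}
\end{defn}

Our main example is the \emph{thick system}. Take the alphabet of all nonzero dominant weights. For a nontrivial prime $p$, let $s(p)$ be the single letter $[\wt p]$, or the empty word if $\wt p=0$. Let $\iota_p$ be the isomorphism from $C^\circ_{s(p)}$ onto the component of $p$, undefined outside $C^\circ_{s(p)}$. Extend $s$ and $\iota$ to all paths by (S1). Each $\iota_b$ is then a crystal isomorphism between unions of components.

\begin{prop}
The thick system satisfies \textup{(S2)}.
\end{prop}

\begin{proof}
The letters of $s(b)$ correspond to the prime factors of $b$ of nonzero weight. So if $c=q_1\cdots q_l$ is the prime factorization, we can write $b=z_0b^1z_1\cdots b^lz_l$, where the $z_j$ are paths of weight zero, $s(b^j)$ is the type of $q_j$, and the first and last prime factors of $b^j$ have nonzero weight. Then $\iota_b\iota_c$ is the tensor product of the maps $\iota_{z_j}$ and $\iota_{b^j}\iota_{q_j}$. We may therefore assume that $c$ is prime and that $b=p_1\cdots p_k$, with prime factors $p_1,p_k$ of nonzero weight. If $c$ is trivial, take $a=b$.

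Let $c$ be nontrivial. The domain of $\iota_c$ is connected. So if $\iota_b\iota_c$ is nonempty, it is the isomorphism from $C^\circ_{s(c)}$ onto the component of the path $a=\iota_b(c)$. Since $\wt a=\wt c<\wt b$, the path $a$ is not of the form $h_w$. It remains to show that $a$ is prime, for then $\iota_a=\iota_b\iota_c$ and neither $a$ nor $c$ has through strands.

Write $a=p_1'\cdots p_k'$ with $p_j'$ in the image of $\iota_{p_j}$, and suppose that a proper nonempty suffix $a'$ of $a$ is a path. Assume first that $a'$ starts strictly inside some $p_j'$, splitting it as $p'_j=yz$. Then $p_j$ has at least two entries, so it is nontrivial and $p_j'$ lies in its component. The element $z$ is highest, being a prefix of $a'$. By (K3), raising $p'_j$ gives $p_j=y'z$, although $p_j$ is prime.

Hence $a'=p'_{j+1}\cdots p'_k$ for some $1\le j<k$. This is the image of a suffix $c'$ of $c$ under the crystal isomorphism $\iota_{p_{j+1}\cdots p_k}$, so $c'$ is highest. It is proper and nonempty because $p_1$ and $p_k$ have nonzero weight. This contradicts the primality of $c$.
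\end{proof}

From now on we restrict the thick system to the smallest alphabet that contains the letters of $s(b)$ whenever it contains the letters of the type of $b$.

We now build an algebra from an arbitrary path system. For a word $w$ of length $l$ let $X_w=C_w\times\{+,-\}^l$, so that $X_{vw}=X_v\times X_w$. Partial maps between these sets form a strict monoidal category. We single out three kinds of maps. In the first two, $b$ is a path of type $w$.
\begin{itemize}
\item The map $u_b:X_{s(b)}\to X_w$ acts by $\iota_b$ on the crystal. It copies signs along through strands and puts $-$ in all other positions.
\item The map $d_b:X_w\to X_{s(b)}$ acts by $\iota_b^{-1}$ on the crystal. It requires the sign $+$ in all positions off the through strands. It copies signs along through strands and puts $+$ in all other positions.
\item Let $|v|=|w|$. Cutting both words wherever they have prefixes of equal weight writes $(v,w)$ uniquely as a concatenation of \emph{prime pairs}. For a trivial prime pair $([\nu],[\nu])$ take the identity map. For any other prime pair $(v',w')$ take the map defined at one point by $(h_{v'},+\cdots+)\mapsto(h_{w'},-\cdots-)$. The tensor product of these maps is $n_{v,w}:X_v\to X_w$.
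\end{itemize}
Each kind is closed under tensor products. For paths $c$ of type $v$ and $b$ of type $w$ with $\wt b=\wt c$, define the \emph{diagram}
\[
\langle b,c\rangle=u_b\;n_{s(c),s(b)}\;d_c\ :\ X_v\lra X_w.
\]
We draw it with one vertex for each nontrivial prime or prime pair, as in Figure~\ref{fig}. Put $\deg u_b=\deg d_b=\hgt(|w|-\wt b)$, and let $\deg n_{v,w}$ be the number of its vertices. Only identity maps have degree zero. The degrees of the three factors of a diagram are its $u$-degree, $n$-degree and $d$-degree.

\begin{figure}[h]
\centering
\begin{tikzpicture}[very thick,scale=.8,box/.style={draw,thin,fill=white,rounded corners=2pt}]
\draw (0,2)--(4.5,2);
\draw (0,1)--(2,.5)--(0,0);
\draw (2,.5)--(4.5,.5);
\draw (4.5,1.5)--(7,1.5);
\draw (9,2)--(7,1.5)--(9,1);
\draw (4.5,0)--(9,0);
\node[box] at (2,.5) {$d_{12}$};
\node[box,minimum height=2.1cm,minimum width=.6cm] at (4.5,1) {$n$};
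\node[box] at (7,1.5) {$u_{12}$};
\foreach \y in {0,1,2}{\node[left] at (0,\y) {$\sx$};\node[right] at (9,\y) {$\sx$};}
\node[above] at (3.3,.5) {$\sy$};
\node[above] at (5.7,1.5) {$\sy$};
\end{tikzpicture}
\caption{The diagram $\langle121,112\rangle$ for $sl(3)$, read from left to right. Here $\sx=[\omega_1]$, $\sy=[\omega_2]$ and $B(\omega_1)=\{1,2,3\}$.}\label{fig}
\end{figure}

\begin{prop}\label{prop-diagrams}
The diagrams are nonempty and pairwise distinct. A tensor product of diagrams is a diagram, and a composition of diagrams is a diagram or the empty map. Each of the three degrees is additive under both operations.
\end{prop}

\begin{proof}
The map $\langle b,c\rangle$ takes $(c,+\cdots+)$ to a point over $b$. Its domain lies over the image of $\iota_c$, where every element other than $c$ has weight smaller than $\wt c$. So the map determines $c$, and then $b$. By (S1), $\langle b,c\rangle\otimes\langle b',c'\rangle=\langle bb',cc'\rangle$.

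If $\iota_b\iota_c$ is empty, so are $u_bu_c$ and $d_cd_b$. If $\iota_b\iota_c=\iota_a$, the statement about through strands in (S2) gives $u_bu_c=u_a$ and $d_cd_b=d_a$.

Next consider $fg$, where $f$ is of kind $d$ or $n$ and $g$ is of kind $u$ or $n$. Every vertex of $f$ or $g$ occupies a nonempty interval of the middle word. If a vertex of $f$ and a vertex of $g$ share a position, then $g$ puts $-$ where $f$ requires $+$, and $fg$ is empty. Otherwise $fg$ is the tensor product of all these vertices and some identity strands. If both maps are of kind $n$, this product is again of kind $n$. In the other cases the interchange law rewrites it as $g'f'$, where $f'$ and $g'$ have the same vertices as $f$ and $g$.

To compose $und$ with $u'n'd'$, use these rules to move $u'$ past $d$ and $n$, then move $n'$ past $d$, and then multiply the factors of equal kind. Each step either gives the empty map or preserves the total degree of each kind.
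\end{proof}

Let $\A$ be the monoidal category whose objects are words and whose hom spaces have the diagrams as bases, the empty map being interpreted as $0$. Let $A$ be its algebra. By \eqref{eq-m},
\[
\dim\Hom(P_v,P_w)=\sum_\nu m_{|v|,\nu}\,m_{|w|,\nu}=(x^{|v|},x^{|w|}).
\]
Every diagram other than an identity has positive total degree. So each $\End(P_w)$ is local, the $P_w$ are pairwise non-isomorphic, and (C1) holds. The simple quotient $L_w$ of $P_w$ is one-dimensional.

For $\g=sl(2)$ the thick system gives $A^c$. Indeed, a path in $B(\omega_1)^{\otimes l}$ is a ballot sequence of $1$'s and $2$'s, and its nontrivial prime factors have weight zero. So the alphabet has one letter, and there are no vertices of kind $n$. Matching each $2$ with a preceding $1$, as for brackets, expresses $u_b$ through the cup $u_{12}$ and $d_c$ through the cap $d_{12}$. The diagrams $\langle b,c\rangle$ become the crossingless matchings. A cup followed by a cap that shares an endpoint with it gives zero, and this is the multiplication rule of $A^c$.

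We return to a general path system. The submodule $I_w$ is spanned by the diagrams of positive $u$-degree. Indeed, these span a submodule, each of them factors through a word $s(b)$ of weight less than $|w|$, and every diagram $v\to w$ with $|v|<|w|$ is among them. Thus $M_w$ has the basis $n_{s(c),w}\,d_c$, over all paths $c$ of weight $|w|$.

Let $A^u$, $A^n$, $A^d$ be the subalgebras spanned by the maps of one kind. Let $Q_w$ and $S_w$ be the indecomposable projective and the simple $A^u$-module attached to $w$, and let $\Ind$ be induction from $A^u$ to $A$.

\begin{prop}\label{prop-ind}
The functor $\Ind$ is exact. It takes $Q_w$ to $P_w$, compatibly with tensor products, and it takes $S_w$ to $M_w$.
\end{prop}

\begin{proof}
The algebra $A^u$ acts on $\Hom_\A(v,-)$ by postcomposition. The basis of diagrams shows that this module is a direct sum of representable ones, with one summand for each map $nd$ out of $v$. Hence $\Ind$ is exact. On projectives it is the inclusion of a monoidal subcategory. Finally, $S_w$ is the quotient of $Q_w$ by the images of all $u_b$ with $b\ne h_w$, and in $P_w$ these images add up to $I_w$.
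\end{proof}

Let $\oM_w$ be the quotient of $M_w$ by the diagrams of positive $n$-degree. It has the basis $d_c$ with $s(c)=w$, and it is the projective module attached to $w$ over the quotient $A^d$ of $A$. For $sl(2)$ we have $\oM_w=M_w$.

\begin{theorem}[Categorification of the Chebyshev polynomials of a root system]\label{thm-main}
For every $\g$ and every path system, in particular the thick one, $\A$ is a Chebyshev category. The minimal projective resolution
\[
0\lra F_w^{\,l}\lra\dots\lra F^1_w\lra P_w\lra M_w\lra0
\]
has length $l\le\hgt|w|$, and $F^k_w$ is a finite sum of modules $P_v$ with $|v|\le|w|$ and $\hgt(|w|-|v|)\ge k$. The map $\chi$ identifies the image of $K_0(A)$ in $G_0(A\textup{-lfd})$ with $\Z[x_1,\dots,x_r]$, and there
\[
[P_w]=x^{|w|},\qquad [M_w]=\sum_k(-1)^k[F_w^k]=U_{|w|}.
\]
\end{theorem}

\begin{proof}
The module $Q_w$ has one composition factor $S_{s(b)}$ for each path $b$ of type $w$, and its radical accounts for the paths $b\ne h_w$. By Proposition~\ref{prop-ind}, $I_w$ has a filtration with subquotients $M_{s(b)}$, $b\neq h_w$. This proves (C2). By induction on $|w|$ and \eqref{eq-m},
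\[
\chi[M_w]=x^{|w|}-\sum_{\nu<|w|}m_{|w|,\nu}U_\nu=U_{|w|}.
\]

Let $E_w$ be the minimal projective resolution of $S_w$. Each $Q_v$ is finite-dimensional, and its radical involves only words of weight less than $|v|$. So $E_w^k$ is a finite sum of modules $Q_v$ with $|v|\le|w|$ and $\hgt(|w|-|v|)\ge k$. In particular it vanishes for $k>\hgt|w|$. The complex $F_w=\Ind E_w$ resolves $M_w$. It is minimal because its differentials involve only diagrams of positive degree.

It remains to show that $\ker\chi$ is the kernel of $K_0(A)\to G_0(A\text{-lfd})$. The additive function $N\mapsto\dim N(v)$ takes $\xi\in K_0(A)$ to $(x^{|v|},\chi\xi)$. So if $\xi$ vanishes in $G_0$, then $\chi\xi=0$. Conversely, the $[M_w]$ form a basis of $K_0(A)$, so $\ker\chi$ is spanned by the differences $[M_v]-[M_w]$ with $|v|=|w|$. Filter $M_w$ by $n$-degree. In the associated graded module, the elements $n_{v,w}d_c$ with $v$ fixed span a summand isomorphic to $\oM_v$. There are finitely many words of a given weight, so
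\[
[M_w]=\sum_{|v|=|w|}[\oM_v]\quad\text{in }G_0(A\text{-lfd}).
\]
The right-hand side depends only on $|w|$.
\end{proof}

For $sl(2)$ the map $\chi$ is an isomorphism, and $F_w$ is the resolution of \cite{KS}, since both are minimal. For $sl(3)$, in the notation of Figure~\ref{fig}, the paths $111,112,121,123$ have sources $\sx\sx\sx$, $\sx\sy$, $\sy\sx$, $\varnothing$, and $u_{123}$ factors through $u_{121}$. We get the resolution
\[
0\lra P_\varnothing\lra P_{\sx\sy}\oplus P_{\sy\sx}\lra P_{\sx\sx\sx}\lra M_{\sx\sx\sx}\lra0,
\]
which lifts $U_{3\omega_1}=x_1^3-2x_1x_2+1$.

\section{Tensor products, BGG reciprocity and more}

By (K1), the paths lying in $C^\circ_v\otimes C^\circ_w$ index the terms in the expansion of $U_{|v|}U_{|w|}$ in the basis $U_\nu$. The thick system lifts this expansion.

\begin{theorem}[Categorification of the product formula]\label{thm-product}
The Chebyshev category of the thick system is multiplicative. The module $M_v\otimes M_w$ has a standard filtration with one subquotient $M_{s(c)}$ for each path $c\in C^\circ_v\otimes C^\circ_w$.
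\end{theorem}

\begin{proof}
For a word $z$, let $T(z)$ be the set of triples $(v',v'',c)$, where $v',v''$ are words and $c\in C^\circ_{v'}\otimes C^\circ_{v''}$ is a path with $s(c)=z$. We claim that the map
\begin{equation}\label{eq-free}
\bigoplus_{(v',v'',c)\in T(z)}Q_{w'}(v')\otimes_\kk Q_{w''}(v'')\lra Q_{w'w''}(z),\qquad f\otimes g\longmapsto(f\otimes g)\,u_c,
\end{equation}
is an isomorphism. For any path $a$, the map $\iota_a$ takes $C^\circ_{s(a)}$ isomorphically onto the component of $a$. So the basis element $u_{a'}\otimes u_{a''}$ of the summand $(v',v'',c)$ goes to $u_b$, where $b=(\iota_{a'}\otimes\iota_{a''})(c)$. Conversely, a path $b$ of type $w'w''$ lies in the product of a unique component of $C_{w'}$ and a unique component of $C_{w''}$. This determines $a'$ and $a''$, and then $c$. We have $s(c)=s(b)$ by (S2). The claim follows.

The map \eqref{eq-free} is natural in $Q_{w'}$ and $Q_{w''}$. So for the resolutions $E_v,E_w$ of $S_v,S_w$ it gives an isomorphism of complexes
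\[
(E_v\otimes E_w)(z)\cong\bigoplus_{(v',v'',c)\in T(z)}E_v(v')\otimes_\kk E_w(v'').
\]
By the K\"unneth formula, the homology lies in degree zero and has a basis indexed by the triples $(v,w,c)\in T(z)$. Thus $E_v\otimes E_w$ resolves an $A^u$-module with composition factors $S_{s(c)}$, over the paths $c\in C_v^\circ\otimes C^\circ_w$. Now apply Proposition~\ref{prop-ind}.
\end{proof}

As in \cite{KS}, put $[N:L_w]=\dim N(w)$ for an lfd module $N$. The multiplicities $[P_w:M_v]$ in a standard filtration are well defined, since the $[M_v]$ form a basis of $K_0(A)$.

\begin{prop}[BGG reciprocity]
For every path system,
\[
[P_w:M_v]=[\oM_v:L_w],\qquad\sum_{|v'|=|v|}[P_w:M_{v'}]=[M_v:L_w]=m_{|w|,|v|}.
\]
\end{prop}

\begin{proof}
Both sides of the first equation count paths of type $w$ with source $v$. All terms of the second count paths of type $w$ and weight $|v|$.
\end{proof}

\subsection{A Koszul algebra with $r$ generating objects}

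We now define the \emph{thin system}. Its alphabet consists of the fundamental weights alone, and we write $i$ for $[\omega_i]$.

Call $\beta\in B(\omega_i)$ \emph{admissible} for a word $v$ if $v$ contains at least $\varepsilon_j(\beta)$ letters $j$, for every $j$. In this case we define a word $v\cdot\beta$ and a partial map $\ell_{v,\beta}:C_{v\cdot\beta}\to C_{vi}$. If $\beta$ is highest, then $v\cdot\beta=vi$ and $\ell_{v,\beta}=1$. Otherwise write $v=yz$, where $z$ is the shortest suffix for which $\beta$ is admissible. Obtain $z'$ from $z$ by deleting the last $\varepsilon_j(\beta)$ letters $j$, for every $j$, and then appending $1^{\varphi_1(\beta)}\cdots r^{\varphi_r(\beta)}$. Then $|z'|=|z|+\wt\beta$. The partial map $C_{z'}\to C_{zi}$ defined at one point by $h_{z'}\mapsto h_z\beta$ will be called a \emph{box}. Put $v\cdot\beta=yz'$, and let $\ell_{v,\beta}$ be the tensor product of $1_y$ and this box.

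Starting from the empty path, define
\[
s(b\beta)=s(b)\cdot\beta,\qquad\iota_{b\beta}=(\iota_b\otimes1)\,\ell_{s(b),\beta}.
\]
This makes sense by (K2). It builds $\iota_b$ from one box for each non-highest entry of $b$, and $\iota_b(h_{s(b)})=b$. By induction, every element of the image of $\iota_b$ agrees with $b$ in the positions of these entries.

\begin{prop}
The thin system is a path system. The number of boxes is additive under nonempty compositions.
\end{prop}

\begin{proof}
If $\beta$ is admissible for $v$, then $(tv)\cdot\beta=t(v\cdot\beta)$ and $\ell_{tv,\beta}=1_t\otimes\ell_{v,\beta}$ for every word $t$. This gives (S1) by induction on the length of $c$.

The through strands of $b=b_1\cdots b_l$ are exactly the strands that meet no box. One inclusion follows from (S1). Conversely, suppose that the strand ending in position $k$ meets no box. Then $b_k$ is highest, and the suffixes $z$ used by all later entries lie beyond this strand. So $b_{k+1}\cdots b_l$ is a path, and $b_k$ is a trivial prime factor.

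It now suffices to show that a nonempty composition $\iota_b\iota_c$ can be turned into some $\iota_a$ by the interchange law alone. We use induction on the length of $b=b'\beta$. If $\beta$ is highest, write $c=c'\gamma$ with $\gamma$ the last entry. Then
\[
\iota_b\iota_c=(\iota_{b'}\iota_{c'}\otimes1)\,\ell_{s(c'),\gamma}=\iota_{a'\gamma},\qquad\text{where }\ \iota_{a'}=\iota_{b'}\iota_{c'}.
\]
If $\beta$ is not highest, write $s(b')=yz$ and $s(b)=yz'$ as above. The box of $\beta$ is defined only at $h_{z'}$. By the observation preceding the proposition, $c=c'h_{z'}$ for a path $c'$ of type $y$. Sliding this box past $\iota_{c'}$ gives
\[
\iota_b\iota_c=(\iota_{b'}\iota_{c'h_z}\otimes1)\,\ell_{s(c')z,\beta}=\iota_{a'\beta},\qquad\text{where }\ \iota_{a'}=\iota_{b'}\iota_{c'h_z}.\qedhere
\]
\end{proof}

For $sl(2)$ the only box is the cup, and we obtain $A^c$ again. In general, regrade the algebra of the thin system by giving degree one to each box in $u_b$ or $d_c$ and to each vertex of kind $n$. Write $\langle1\rangle$ for the upward shift of grading, and $A_0$ for the span of the identities. A nonnegatively graded module $N$ is \emph{linear} if the $k$-th term of its minimal projective resolution is generated in degree $k$, for all $k$. Equivalently, $\Tor_k(A_0,N)$ is concentrated in degree $k$. An algebra is Koszul if its simple modules are linear. The description by $\Tor$ shows that this property passes to the opposite algebra.

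\begin{theorem}\label{thm-thin}
For the thin system, $F_w\otimes P_i$ resolves a module $M_w\otimes P_i$, and there is an exact sequence
\begin{equation}\label{eq-rec}
0\lra\bigoplus_\beta M_{w\cdot\beta}\langle1\rangle\lra M_w\otimes P_i\lra M_{wi}\lra0,
\end{equation}
where $\beta$ runs over the non-highest elements of $B(\omega_i)$ admissible for $w$. Standard modules are linear, with
\begin{equation}\label{eq-terms}
F^k_{wi}\cong(F^k_w\otimes P_i)\oplus\bigoplus_\beta F^{k-1}_{w\cdot\beta}\langle1\rangle.
\end{equation}
The algebra $A$ is Koszul.
\end{theorem}

\begin{proof}
We have $u_{b\beta}=(u_b\otimes1)\,u_{h_{s(b)}\beta}$. So there is an isomorphism $Q_{wi}(t)\cong\bigoplus Q_w(v)$, natural in $Q_w$, where the sum is over all pairs $(v,\beta)$ with $\beta\in B(\omega_i)$ and $v\cdot\beta=t$. Hence $E_w\otimes Q_i$ resolves a module $N$ with one basis vector for each $\beta$ admissible for $w$. This vector lies in $N(w\cdot\beta)$. It has degree $0$ if $\beta$ is highest and degree $1$ otherwise. We obtain an exact sequence
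\[
0\lra\bigoplus_\beta S_{w\cdot\beta}\langle1\rangle\lra N\lra S_{wi}\lra0.
\]
The cone of a chain map $\bigoplus_\beta E_{w\cdot\beta}\langle1\rangle\to E_w\otimes Q_i$ lifting the inclusion resolves $S_{wi}$. By induction on $\hgt|wi|$, its $k$-th term is generated in degree $k$, so it is minimal. Applying $\Ind$ proves \eqref{eq-rec}, \eqref{eq-terms} and the linearity of $M_w$. We also see that $A^u$ and its opposite algebra $A^d$ are Koszul.

Next we show that $A^n$ is Koszul, using a Koszul filtration in the sense of \cite{CTV}. A \emph{move} on $w$ is a map $n_{v,w}$ with one vertex; it occupies an interval of $w$. There are finitely many moves on $w$. The projective $A^n$-module $R_w$ has a basis indexed by sets of pairwise disjoint moves. For a set $T$ of moves, let $R^T_w$ be the quotient of $R_w$ by the submodule that $T$ generates. Its basis consists of the sets that avoid $T$. For a move $t:v\to w$ not in $T$, comparing bases gives an exact sequence
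\[
0\lra R_v^{T'}\langle1\rangle\stackrel{t}{\lra}R^T_w\lra R_w^{T\cup\{t\}}\lra0.
\]
Here $T'$ consists of the moves on $v$ that either meet the vertex of $t$, or are disjoint from it and correspond to a member of $T$. By induction on $k$, and for fixed $k$ on the size of $T$, the space $\Tor_k(A_0,R_w^T)$ is concentrated in degree $k$. Taking all moves for $T$ gives the simple module.

The rule $w\mapsto M_w$ is functorial for maps of kind $n$, and $M_w(v)=\bigoplus_cR_w(s(c))$, over the paths $c$ of type $v$. So $\bigl(\bigoplus_wM_w\bigr)\otimes_{A^n}-$ is an exact functor. It takes $R_w$ to $M_w$ and the simple quotient of $R_w$ to $\oM_w$. Therefore $\oM_w$ has a resolution whose $k$-th term is a sum of modules $M_v\langle k\rangle$. Since $A^d$ is Koszul, $L_w$ has a resolution whose $k$-th term is a sum of modules $\oM_v\langle k\rangle$. Finally, a module $N$ with a resolution $N_\bullet$ in which every $N_k\langle-k\rangle$ is linear is itself linear, by the spectral sequence $\Tor_q(A_0,N_p)\Rightarrow\Tor_{p+q}(A_0,N)$. Apply this first to $\oM_w$ and then to $L_w$.
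\end{proof}

For $sl(2)$, formula \eqref{eq-terms} is Pascal's rule for the multiplicities $\binom{n-k}{k}$ found in \cite{KS}.

\subsection{An obstruction to commutativity}

Let $\A$ now be an arbitrary Chebyshev category. We ask when $\chi$ can be an isomorphism, that is, when objects of equal weight can always be isomorphic.

Call a map $P_v\to N$ \emph{low} if it is a sum of maps that factor through modules $P_z$ with $|z|<|v|$. Let $H_v(N)$ be the quotient of $\Hom(P_v,N)$ by the low maps. This is a right exact functor of $N$. Consider the following condition.
\begin{itemize}
\item[(W)] The maps $H_v(P_w)\otimes_\kk H_{v'}(P_{w'})\to H_{vv'}(P_{ww'})$ given by $\otimes$ are injective.
\end{itemize}
It holds whenever these spaces have bases of diagrams such that distinct pairs of basis diagrams stack to distinct basis diagrams, as they do for $A^c$.

\begin{lemma}\label{lem-H}
Suppose that $\chi$ is an isomorphism. Then $H_v$ is exact on modules with standard filtrations, and $\dim H_v(P_w)=m_{|w|,|v|}$. If $\A$ is multiplicative, then \textup{(W)} holds.
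\end{lemma}

\begin{proof}
We have $\dim M_w(z)=(x^{|z|},U_{|w|})=m_{|z|,|w|}$, which is zero unless $|w|\le|z|$. If $|w|<|v|$, every map $P_v\to M_w$ lifts to $P_w$ and is low. Hence $H_v(M_w)$ is $\kk$ for $|v|=|w|$ and is zero otherwise. The first derived functor of $H_v$ on $M_w$ is the kernel of $H_v(I_w)\to H_v(P_w)$. If $|v|<|w|$, this map is bijective, because $I_w(z)=P_w(z)$ whenever $|z|\le|v|$. Otherwise $H_v(I_w)=0$ by (C2). This proves exactness. So $\dim H_v(P_w)$ counts the standard subquotients of $P_w$ of weight $|v|$, and applying $\chi$ shows that there are $m_{|w|,|v|}$ of them.

Now let $\A$ be multiplicative. By the long exact homology sequence, $\otimes$ extends to a bifunctor on modules with standard filtrations that is exact in each variable. The group $\Ext^1(M_y,M_z)$ is a quotient of $\Hom(I_y,M_z)$, so it vanishes unless $|z|<|y|$. We can therefore reorder a standard filtration of $P_w$ to get $N_0\subset N\subset P_w$, where the subquotients of $N_0$ have weights less than $|v|$, those of $P_w/N$ have weights $\not\le|v|$, and $N/N_0$ is a sum of copies of $M_v$. Choose $N_0'\subset N'\subset P_{w'}$ in the same way for $v'$. Then $H_v(N)=H_v(P_w)$ and $H_{v'}(N')=H_{v'}(P_{w'})$, and the map in (W) factors as
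\[
H_v(N)\otimes H_{v'}(N')\lra H_{vv'}(N\otimes N')\lra H_{vv'}(P_{ww'}).
\]
The second arrow is injective by exactness. The composition of the first with the projection to $H_{vv'}(N/N_0\otimes N'/N'_0)$ is a direct sum of copies of the map
\[
\kk=H_v(M_v)\otimes H_{v'}(M_{v'})\lra H_{vv'}(M_v\otimes M_{v'}).
\]
This map is nonzero, since $M_v\otimes M_{v'}$ is the quotient of $P_{vv'}$ by a submodule of $I_{vv'}$.
\end{proof}

\begin{theorem}\label{thm-obstruction}
The following are equivalent.
\begin{enumerate}
\item The Lie algebra $\g$ is a direct sum of copies of $sl(2)$.
\item There is a multiplicative Chebyshev category for $\g$ in which $\chi$ is an isomorphism.
\item There is a Chebyshev category for $\g$ that satisfies \textup{(W)} and in which $\chi$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1)$\Rightarrow$(2), take the tensor product over $\kk$ of $r$ copies of $A^c$. Its standard modules and their resolutions are outer tensor products, so it is multiplicative by Theorem~\ref{thm-product}. Lemma~\ref{lem-H} gives (2)$\Rightarrow$(3). We prove (3)$\Rightarrow$(1) by a variant of the Eckmann--Hilton argument.

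Call $f:v\to w$ an \emph{$i$-step} if $|w|-|v|=\alpha_i$ and $f$ is not low. By (W), the tensor product of a step and an identity is a step. Write $f\sim f'$ if $f'-afb$ is low for some isomorphisms $a,b$. This is an equivalence relation, and tensoring with identities preserves it. The low endomorphisms form an ideal of codimension one in the local ring $\End(P_w)$. So they are exactly the non-invertible ones, and every automorphism is a nonzero scalar plus a low map. We need three observations.

\smallskip
(a) \emph{If $g:y\to z$ is a step and $f:z\to t$ is low, then $fg$ is low.}

It suffices to show that $f_1g$ is low for every $f_1:z\to z'$ with $|z'|<|z|$. If $|y|\not\le|z'|$, then $H_y(P_{z'})=0$. Otherwise $|z'|=|y|$, since $|z|-|y|$ is a simple root. In that case $f_1g$ is not invertible, because $P_y$ is not a summand of $P_z$. So it is low.

\smallskip
(b) \emph{If $f\sim f'$ and $g\sim g'$ are steps and $fg$, $f'g'$ are defined, then $fg\sim f'g'$. If $\xi\sim fg$ has the same source and target as $fg$, then $\xi$ is a nonzero multiple of $fg$ modulo low maps.}

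By (a), the class of $fg$ modulo low maps depends only on the classes of $f$ and $g$. Again by (a), an automorphism of the source or target of a step multiplies its class by a nonzero scalar. Both statements follow.

\smallskip
(c) \emph{If $f:v\to w$ is an $i$-step and $|z|_i=0$, there are $i$-steps $f',f'':v\to w$ with $f\otimes1_z\sim1_z\otimes f'$ and $1_z\otimes f\sim f''\otimes1_z$. If $|w|_i=2$, one can take $f'=f''=f$.}

The maps from $H_v(P_w)$ to $H_{vz}(P_{wz})$ and to $H_{zv}(P_{zw})$ are injective by (W). All three spaces have dimension $|w|_i-1$ by \eqref{eq-depth}, so both maps are bijective. Now use $vz\cong zv$ and $wz\cong zw$.

\smallskip
Suppose that the Dynkin diagram has two adjacent nodes $i,j$. Label them so that $(\alpha_j)_i=-1$, and put $p=-(\alpha_i)_j$. Choose objects $X,Y,v,t$ of weights $\omega_i$, $\omega_j$, $3\omega_i-\alpha_i$, $2\omega_j-\alpha_j$. Then
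\begin{equation}\label{eq-isos}
vX\cong Y^pz\ \text{ with }\ |z|_j=0,\qquad Y^pt\cong Xz'\ \text{ with }\ |z'|_i=0.
\end{equation}
By \eqref{eq-depth} there is a $j$-step $g:t\to Y^2$. Put $g_0=g\otimes1_{Y^p}$ and $g_1=1_{Y^p}\otimes g$. Let $f:v\to X^3$ be any $i$-step. By (b), (c) and \eqref{eq-isos}, there are $i$-steps $f',f'':v\to X^3$ with
\begin{align*}
f\otimes1_X\otimes g_0&=(f\otimes1_{XY^{p+2}})\,(1_{vX}\otimes g_0)\\
&\sim(1_{Y^{p+2}}\otimes f'\otimes1_X)\,(g_1\otimes1_{vX})\\
&=(g_1\otimes1_{X^4})\,(1_{Y^pt}\otimes f'\otimes1_X)\\
&\sim(1_{X^4}\otimes g_1)\,(1_X\otimes f''\otimes1_{Y^pt})\ =\ 1_X\otimes f''\otimes g_1.
\end{align*}
In the second line we moved $Y^{p+2}$ past $f$ and $z$ past $g$. In the fourth we moved $X^4$ past $g$ and $z'$ past $f'$. Both ends have target $X^4Y^{p+2}$. Identify their sources using isomorphisms $vX\cong Xv$ and $tY^p\cong Y^pt$. By (b) the two ends are proportional modulo low maps, and (W) gives
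\[
f\otimes1_X\sim1_X\otimes f''.
\]
Together with (c), this shows that for every $i$-step $f:v\to X^3$ and \emph{every} object $y$ there is an $i$-step $f_y:v\to X^3$ with $f\otimes1_y\sim1_y\otimes f_y$.

By \eqref{eq-depth}, we can choose $i$-steps $e,f:v\to X^3$ that are linearly independent in $H_v(P_{X^3})$. Then
\[
f\otimes e_v=(f\otimes1_{X^3})(1_v\otimes e_v)\sim(1_{X^3}\otimes f_{X^3})(e\otimes1_v)=e\otimes f_{X^3}.
\]
By (b) and (W), the classes of $e$ and $f$ are proportional, a contradiction. So the Dynkin diagram has no edges.
\end{proof}

\end{document}
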